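# Odd colorings of graphs with linear neighborhood complexity: the asymptotically optimal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Hatzel, Knauer, McCarty and Ueckerdt proved that graphs with neighborhood complexity at most $rm$ have improper odd chromatic number bounded in terms of $r$. Their proof gives $O(r^3\log r)$ colors. We prove that $(2+o(1))r$ colors suffice, and $2r-1$ can be necessary. For proper odd colorings we obtain the bound $(2+o(1))r\chi(G)$, which is asymptotically optimal for every value $\chi(G)\ge2$.

## 1. Introduction

All graphs and hypergraphs are finite, and hypergraph edges are distinct and nonempty. A vertex coloring of a hypergraph is *odd* if every edge contains some color an odd number of times [3].

An *improper odd coloring* of a graph $G$ is an odd coloring of the hypergraph of its nonempty open neighborhoods. The least number of colors in such a coloring is $\chi_{\rm io}(G)$. If the coloring must also be proper, the least number is $\chi_{\rm o}(G)$ [2]. The *neighborhood complexity* of $G$ is
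$$\eta_G(m)=\max_{A\subseteq V(G),\,|A|=m}\bigl|\{N(v)\cap A:v\in V(G)\}\bigr|.$$
Let $f(r)$ be the supremum of $\chi_{\rm io}(G)$ over all graphs with $\eta_G(m)\le rm$ for every $m\ge1$.

### Previous results

The main theorem of Davies, Hatzel, Knauer, McCarty and Ueckerdt [1] is that $f(r)$ is finite. They state no explicit bound. Following their proof gives
$$f(r)\le 2r(4r+1)\,c(2r)+2,$$
where $c(r)$ is the constant in Haussler's packing lemma for shatter function $rm$. The standard proof of that lemma gives $c(r)=O(r\log r)$, so $f(r)=O(r^3\log r)$. Since $c(r)=\Omega(r)$, the displayed bound is at least cubic.

I know of no later improvement of this general theorem. Recent sharp results concern particular classes: $\chi_{\rm o}\le6$ for bipartite circle graphs [4], and $\chi_{\rm io}\le6$ for IC-planar graphs [5].

### New results

We determine $f(r)$ asymptotically.

**Theorem 1.** For every integer $r\ge3$,
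$$2r-1\le f(r)\le 2r+O(r^{12/13}).$$

**Theorem 2.** If $\eta_G(m)\le rm$ for all $m\ge1$, then
$$\chi_{\rm o}(G)\le\bigl(2r+O(r^{12/13})\bigr)\chi(G).$$
For all integers $r\ge5$ and $c\ge2$, some such graph has $\chi(G)=c$ and $\chi_{\rm o}(G)\ge(2r-7)c$.

All implicit constants in this paper are absolute. The upper bounds follow from a stronger theorem about hypergraphs. Call a hypergraph $(V,\mathcal F)$ *$(r,R)$-bounded* if

1. for every $A\subseteq V$, there are at most $r|A|$ distinct nonempty *traces* $F\cap A$ with $F\in\mathcal F$;
2. for every $\mathcal G\subseteq\mathcal F$, there are at most $R|\mathcal G|$ distinct nonempty sets $\{F\in\mathcal G:v\in F\}$ with $v\in V$.

If $\eta_G(m)\le rm$ for all $m\ge 1$, then the neighborhood hypergraph of $G$ is $(r,r)$-bounded, because adjacency is symmetric.

**Theorem 3.** For $r\ge1$ and $R\ge2$, every $(r,R)$-bounded hypergraph has an odd coloring with at most
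$$2r+O\bigl(r^{12/13}+(\log R)^{52}\bigr)$$
colors.

So the bound remains $(2+o(1))r$ even when $R$ is as large as $\exp(r^{1/53})$. The exponents are not optimized. Section 7 shows that without condition 2, the number of colors is still bounded in terms of $r$.

### Outline of the proof

Our colors are vectors over $\mathbb F_2$, and we make the sum of the colors on every edge nonzero. Such a coloring is odd.

As in [1], we use the packing lemma to find vertices that lie in almost the same edges. The proof in [1] removes two such vertices at a time. We instead form large groups of them, and use a potential function to select a set $L$ on which the constraints have density at most $(1+o(1))r$. By induction we color the hypergraph in which $L$ is reduced to one representative of each group it meets. We then color $L$ so that the sum over each group's part of $L$ equals the color of its representative.

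This last step is Proposition 8. It has a random phase, which satisfies all constraints except those of an ordinary list coloring problem. A greedy phase then solves the list coloring problem, and this is where the constant $2$ arises.

## 2. Tools

We use Haxell's theorem on independent transversals [9]: *if a graph has maximum degree at most $\Delta$, where $\Delta\ge1$, and $V_1,\dots,V_m$ are disjoint vertex sets of size at least $2\Delta$, then some independent set contains exactly one vertex from each $V_i$.*

The next lemma is Haussler's packing lemma [6] with an explicit constant. We include Chazelle's proof (see [8, §5.3]) because we need the dependence on $R$.

**Lemma 4.** Let $R\ge1$ and $\delta>0$. Let $\mathcal P$ be a family of subsets of an $N$-element set, with at most $Rm$ nonempty traces on every $m$-element subset. If $|X\triangle X'|>\delta$ for all distinct $X,X'\in\mathcal P$, then
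$$|\mathcal P|\le1+33R^2N/\delta.$$

*Proof.* Assume $|\mathcal P|\ge2$, so $N>\delta$. A shattered set of size $a$ satisfies $a(a+1)/2\le2^a-1\le Ra$. Thus the VC-dimension is at most $d=2R$. We use the theorem of Haussler, Littlestone and Warmuth [7] that a subset $Z$ of a Boolean cube with VC-dimension at most $d$ spans at most $d|Z|$ edges of the cube.

Put $m=\lfloor8dN/\delta\rfloor$, and choose independent uniform points $a_1,\dots,a_{m+1}$ of the ground set. Let $Z\subseteq\{0,1\}^{m+1}$ be the set of incidence patterns of members of $\mathcal P$ on these points. Let $w(z)$ be the proportion of members with pattern $z$. The graph spanned by $Z$ is $2d$-degenerate, so
$$\sum_{\text{edges }zz'}\min\{w(z),w(z')\}\le2d.$$

Choose $X\in\mathcal P$ uniformly. Choose $X_i$ uniformly among the members that agree with $X$ at every $a_j$ with $j\ne i$. Given the points, the probability that $X$ and $X_i$ disagree at $a_i$ is the sum, over edges $zz'$ in direction $i$, of
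$$\frac{2w(z)w(z')}{w(z)+w(z')}\le 2\min\{w(z),w(z')\}.$$
By symmetry, $X$ and $X_{m+1}$ therefore disagree at $a_{m+1}$ with probability at most $4d/(m+1)<\delta/(2N)$.

On the other hand, $\Pr(X=X_{m+1})\le(Rm+1)/|\mathcal P|$, and $a_{m+1}$ is independent of $(X,X_{m+1})$. Hence
$$\frac{\delta}{N}\Bigl(1-\frac{Rm+1}{|\mathcal P|}\Bigr)<\frac{\delta}{2N}.$$
It follows that $|\mathcal P|<2+32R^2N/\delta\le1+33R^2N/\delta$. ∎

The following local lemma uses the argument of Bernshteyn [10], Rosenfeld [11], and Wanless and Wood [12]. It does not assume that the variables are independent.

**Lemma 5.** Let $(I_v)_{v\in L}$ be finitely many random variables on a finite probability space, and let $0<\lambda<1$. Consider finitely many *bad events*. Each is determined by the variables indexed by a specified nonempty subset of $L$, called its *support*.

Suppose that each bad event $A$ has a *weight* $w(A)$ in the following sense. There are nonnegative random variables $\varphi_i$, sets $U_i\subseteq L$ and numbers $p_i$ such that
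$$\mathbf 1_A\le\sum_i\varphi_i,\qquad \mathbb E\bigl[\varphi_i\mid (I_u)_{u\notin U_i}\bigr]\le p_i,\qquad \sum_i p_i(1-\lambda)^{-|U_i|}\le w(A).$$
Suppose also that for every $v$, the bad events whose support contains $v$ have total weight at most $\lambda$. Then with positive probability no bad event occurs.

*Proof.* Let $G_X$ be the event that no bad event with support contained in $X$ occurs. We show by induction on $|X|$ that $\Pr(G_X)\ge(1-\lambda)\Pr(G_{X-v})$ for all $v\in X$. This suffices, since $\Pr(G_\emptyset)=1$.

Let $A$ be a bad event whose support contains $v$. The event $G_{(X-v)\setminus U_i}$ contains $G_{X-v}$ and is determined by the variables outside $U_i$. Thus
$$\Pr(A\cap G_{X-v})\le\sum_i p_i\Pr\bigl(G_{(X-v)\setminus U_i}\bigr)\le w(A)\Pr(G_{X-v}).$$
The second inequality applies the induction hypothesis at most $|U_i|$ times to the $i$th term. Summing over $A$ gives $\Pr(G_{X-v})-\Pr(G_X)\le\lambda\Pr(G_{X-v})$. ∎

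## 3. The set of colors

In Sections 3–5, $s$ is an integer that is at least a sufficiently large absolute constant $s_0$. Put
$$\varepsilon=1/s,\qquad h=\lfloor s^{1/4}\rfloor,\qquad t=s^3,\qquad q=s^{10},\qquad k=qt=s^{13},$$
$$\rho=(\tfrac12-3\varepsilon)k,\qquad p=s^{-9},\qquad D=\lceil(2h+1)\log_2k\rceil,\qquad \Gamma=\mathbb F_2^D.$$
Note that $D=O(s^{1/4}\log s)$. For a vector-valued function $x$ and a set $E$, write $x(E)=\sum_{v\in E}x(v)$.

**Lemma 6.** There are vectors $y_i,z_{ij}\in\Gamma$, for $i\in[q]$ and $j\in[t]$, with the following properties.

- **(C1)** No sum of between $1$ and $2h$ of the $y_i$, with distinct indices, is zero. The same holds for the $z_{ij}$.
- **(C2)** Every affine hyperplane of $\Gamma$ contains at most $(\frac12+\varepsilon)q$ of the $y_i$. For each $i$, it contains at most $(\frac12+\varepsilon)t$ of $z_{i1},\dots,z_{it}$.

*Proof.* Choose all the vectors independently and uniformly. Property (C1) fails with probability at most $2k^{2h}2^{-D}\le2/k$. By Hoeffding's inequality, (C2) fails with probability at most $2^{D+1}(q+1)e^{-2\varepsilon^2t}$. This is $o(1)$, since $\varepsilon^2t=s$. ∎

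Fix such vectors. Define the *palettes* and the set of colors by
$$S^i=\{(y_i,z_{ij}):j\in[t]\},\qquad S=S^1\cup\dots\cup S^q\subseteq\Gamma^2.$$
Then $|S|=k$. By (C1), each nonzero element of $\Gamma^2$ is the sum of at most one unordered pair of colors. We write $\bar\gamma\in\Gamma$ for the first component of $\gamma\in\Gamma^2$.

**Lemma 7.** Let $1\le j\le h$. Let $I_1,\dots,I_j$ be independent random elements of $[q]$, each taking every value with probability at most $p$. Then for every $g\in\Gamma$,
$$\Pr(y_{I_1}+\dots+y_{I_j}=g)\le(8hp)^{\lceil j/2\rceil}.$$

*Proof.* By (C1), at most one set $T\subseteq[q]$ with $|T|\le h$ satisfies $\sum_{i\in T}y_i=g$. If the event occurs, then $T$ exists and is the set of values taken an odd number of times.

Call position $\ell$ *old* if $I_\ell\in T\cup\{I_1,\dots,I_{\ell-1}\}$. On the event, every value outside $T$ that is taken is taken at least twice. So at least $u=\lceil j/2\rceil$ positions are old. Given the earlier values, a position is old with probability at most $2hp$. A union bound gives $2^j(2hp)^u\le(8hp)^u$. ∎

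## 4. Coloring with prescribed sums

A *constraint* on a set $L$ is a pair $(E,\gamma)$ with $\emptyset\ne E\subseteq L$ and $\gamma\in\Gamma^2$. A coloring $x:L\to S$ *satisfies* it if $x(E)\ne\gamma$. The constraint is *short* if $|E|\le h$, and *long* otherwise. Constraints are counted with multiplicity.

**Proposition 8.** Let $L$ be a finite set with a family of disjoint subsets, called *classes*, each of size at least $s^{32}$. The classes need not cover $L$. For each class $C$, let $\sigma_C\in\Gamma^2$ be given.

Say that a constraint $(E,\gamma)$ *touches* $v$ if $v\in E$ or if $E$ meets a class containing $v$. Suppose that a family of constraints has the following properties.

- **(a)** $|E\cap C|\le|C|/2$ for every constraint $(E,\gamma)$ and every class $C$.
- **(b)** For every $X\subseteq L$, at most $\rho|X|$ constraints have $E\subseteq X$.
- **(c)** For every $v$, at most $hks$ short constraints have $v\in E$.
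- **(d)** Every vertex is touched by at most $8^h$ constraints.

Then some $x:L\to S$ satisfies all the constraints and has $x(C)=\sigma_C$ for every class $C$.

*Proof.* We first choose a palette for each vertex at random, and then choose colors within the palettes.

**Step 1: lists and an ordering.** Let $S_v$ be the set of colors $\gamma\in S$ for which $(\{v\},\gamma)$ is not a constraint. By (b),
$$|S_v|\ge(\tfrac12+3\varepsilon)k. \tag{1}$$
Let $J$ be the graph on $L$ in which distinct $u,v$ are adjacent if $(\{u,v\},0)$ is a constraint. For every nonempty $X\subseteq L$, property (b) gives
$$\sum_{v\in X}\bigl(k-|S_v|+\deg_{J[X]}(v)\bigr)\le2\rho|X|.$$
Starting with $X=L$, repeatedly remove a vertex whose summand is at most $2\rho$, and then reverse the order of removal. In the resulting ordering of $L$, every $v$ satisfies
$$|S_v|-\#\{\text{earlier $J$-neighbors of }v\}\ge k-2\rho=6\varepsilon k. \tag{2}$$

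**Step 2: special vertices.** By (c), $J$ has maximum degree at most $hks$. The graph joining vertices at distance one or two in $J$ therefore has maximum degree at most $(hks)^2\le s^{29}$.

In each class take $4s^2+D$ disjoint subsets of size $2s^{29}$, and apply Haxell's theorem to all these subsets together. We obtain $4s^2+D$ *special* vertices in each class. No two special vertices are adjacent in $J$, and every vertex has at most one special $J$-neighbor.

In each class, call $4s^2$ of the special vertices *helpers* and the other $D$ *switches*. Helpers will control the first component of the class sum, and switches the second. All other vertices of $L$ are *ordinary*. For an ordinary vertex $v$, let $N^-(v)$ be its set of earlier ordinary $J$-neighbors.

**Step 3: permitted palettes.** We define a set $P_v\subseteq[q]$ for each vertex $v$.

- For a helper, let $P_v=\{i:S_v\cap S^i\ne\emptyset\}$. By (1), $|P_v|\ge(\frac12+3\varepsilon)q$.

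- For a switch, let $P_v=\{i:|S_v\cap S^i|>(\frac12+\varepsilon)t\}$. Then $|S_v|\le|P_v|t+(\frac12+\varepsilon)k$, so (1) gives $|P_v|\ge2\varepsilon q$.

- Treat the ordinary vertices in order. Put
$$\mu_{v,i}=\sum_{u\in N^-(v):\ i\in P_u}\frac1{|P_u|},\qquad P_v=\{i:|S_v\cap S^i|\ge\mu_{v,i}+4\varepsilon t\}.$$
The $q$ numbers $|S_v\cap S^i|-\mu_{v,i}$ are each at most $t$. Their sum is $|S_v|-|N^-(v)|$, which is at least $6\varepsilon k$ by (2). Hence $6\varepsilon k\le|P_v|t+4\varepsilon k$, and again $|P_v|\ge2\varepsilon q$.

In all cases $1/|P_v|\le p$.

**Step 4: the probability space.** Let $\mathbb Q$ be the distribution in which the variables $I_v$ are independent and $I_v$ is uniform on $P_v$. Put $Y(v)=y_{I_v}$.

For a helper $v$ and a nonzero linear functional $\alpha$ on $\Gamma$, property (C2) gives
$$\bigl|\mathbb E_{\mathbb Q}(-1)^{\alpha(Y(v))}\bigr|\le2\cdot\frac{1/2+\varepsilon}{1/2+3\varepsilon}-1\le1-4\varepsilon.$$
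Put $M=\lceil s^{3/2}\rceil$ and $\xi=e^{-\sqrt s}$. For large $s$ we have $2^D(1-4\varepsilon)^M\le\xi$. By Fourier inversion, every set $H$ of $M$ helpers and every $g\in\Gamma$ satisfy
$$(1-\xi)2^{-D}\le\mathbb Q\bigl(Y(H)=g\bigr)\le(1+\xi)2^{-D}. \tag{3}$$

Let $\mathbb P$ be $\mathbb Q$ conditioned on the event that $Y(C)=\bar\sigma_C$ for every class $C$. This event has positive probability by (3).

Let $W\subseteq L$. An *enlargement* of $W$ is a set $U$ obtained by adding to $W$, from each class that meets $W$, exactly $M$ helpers outside $W$. We claim the following.

> $(*)$ Let $U$ be an enlargement of $W$. Under $\mathbb P$, conditionally on any possible values of $(I_u)_{u\notin U}$, each value of $(I_u)_{u\in W}$ has probability at most $\bigl(\frac{1+\xi}{1-\xi}\bigr)^{|W|}$ times its $\mathbb Q$-probability.

To see this, let $a\le|W|$ be the number of classes that meet $W$. The conditional law of $(I_u)_{u\in U}$ is its product law conditioned on the $a$ equations for these classes. Fix any value of $(I_u)_{u\in W}$. Each equation then prescribes the sum over a different set of $M$ helpers, and these sets are disjoint. By (3), all the equations hold with probability between $((1-\xi)2^{-D})^a$ and $((1+\xi)2^{-D})^a$. Bayes' formula gives $(*)$.

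Put $\lambda=s^{-3}$. Since $|U|\le(M+1)|W|$ and $\frac{1+\xi}{1-\xi}(1-\lambda)^{-(M+1)}=1+O(s^{-3/2})$, we have
$$\Bigl(\frac{1+\xi}{1-\xi}\Bigr)^{|W|}(1-\lambda)^{-|U|}\le(1+\varepsilon)^{|W|}. \tag{4}$$
The right side is at most $2$ when $|W|\le h$.

**Step 5: bad events.** We apply Lemma 5 to $\mathbb P$ with three kinds of bad events. For the first two kinds we use the single function $\varphi_1=\mathbf 1_A$.

*Short constraints.* For a constraint $(E,\gamma)$ with $3\le|E|\le h$, the bad event is $Y(E)=\bar\gamma$. By Lemma 7, its $\mathbb Q$-probability is at most $(8hp)^2$.

Next consider a constraint with $E=\{u,v\}$ and $\gamma\ne0$. If no pair of colors sums to $\gamma$, the constraint is always satisfied. Otherwise the pair is unique. The bad event is that each of $S^{I_u}$ and $S^{I_v}$ contains a color of this pair. Its $\mathbb Q$-probability is at most $(2p)^2$.

In both cases the support is $E$. Take $W=E$ and any enlargement, which exists because $4s^2-h\ge M$. By $(*)$ and (4), we may give the event weight $2(8hp)^2$.

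*Long constraints.* As in [13], we use the randomness of only a few vertices of a large set. Let $(E,\gamma)$ be long, and let $C_1,\dots,C_a$ be the classes in which $E$ contains more than $2s^2$ helpers. Put
$$E^*=E\,\triangle\,(C_1\cup\dots\cup C_a).$$
By (a), $|E^*|\ge|E|>h$. Every class has at least $2s^2\ge M$ helpers outside $E^*$, and the constraint touches every vertex of $E^*$. The bad event, with support $E^*$, is
$$Y(E^*)=\bar\gamma+\bar\sigma_{C_1}+\dots+\bar\sigma_{C_a}.$$
Under $\mathbb P$, this is equivalent to $Y(E)=\bar\gamma$.

Choose $W\subseteq E^*$ of size $h$, and an enlargement $U$ with $U\cap E^*=W$. Given the variables outside $U$, the bad event prescribes the value of $Y(W)$. By Lemma 7, $(*)$ and (4), we may give it weight $2(8hp)^{h/2}\le2s^{-4h}$.

*Overloaded palettes.* For an ordinary vertex $v$ and $i\in P_v$, let
$$Z_{v,i}=|\{u\in N^-(v):I_u=i\}|.$$
The bad event is $Z_{v,i}\ge\mu_{v,i}+3\varepsilon t$, with support $N^-(v)$. If $N^-(v)$ is empty, the event is impossible and we omit it.

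We bound its weight by the symmetric polynomial method of [14]. Write $\mu=\mu_{v,i}$ and $j=\varepsilon t=s^2$. Since $i\in P_v$, we have $\mu\le t$. For each $j$-element set $W\subseteq N^-(v)$, put
$$\varphi_W=\frac{j!}{(\mu+2j)^j}\,\mathbf 1\{I_u=i\text{ for all }u\in W\}.$$
On the bad event, $\binom{Z_{v,i}}j\ge(\mu+2j)^j/j!$, so $\sum_W\varphi_W\ge1$. Also
$$\sum_W\prod_{u\in W}\mathbb Q(I_u=i)\le\frac{\mu^j}{j!}.$$
Each $W$ consists of ordinary vertices, so it has an enlargement. By $(*)$ and (4), we may give the event weight
$$\Bigl(\frac{(1+\varepsilon)\mu}{\mu+2j}\Bigr)^j\le\Bigl(\frac{1+\varepsilon}{1+2\varepsilon}\Bigr)^j\le e^{-s/2}.$$

By (c) and (d), the bad events whose support contains a given vertex have total weight at most
$$hks\cdot2(8hp)^2+8^h\cdot2s^{-4h}+hks\cdot q\cdot e^{-s/2}.$$
The first term equals $128h^3s^{-4}=O(s^{-13/4})$. The other two decay faster than every power of $s$. So the total is at most $\lambda=s^{-3}$.

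By Lemma 5, we can fix values $I_v\in P_v$ such that no bad event occurs and $Y(C)=\bar\sigma_C$ for every class $C$.

**Step 6: choosing the colors.** Consider any coloring with $x(v)\in S_v\cap S^{I_v}$ for all $v$. It satisfies the one-vertex constraints by the definition of $S_v$. Since no bad event occurs, it satisfies all other constraints except possibly those defining $J$. Each class sum has the correct first component. It remains to make $x$ a proper coloring of $J$ and to correct the second components of the class sums.

Give each helper $v$ any color in $S_v\cap S^{I_v}$.

Let $v_1,\dots,v_D$ be the switches of a class. For $\ell=1,\dots,D$ in turn, choose two *candidate* colors in $S_{v_\ell}\cap S^{I_{v_\ell}}$ whose difference $(0,w_\ell)$ satisfies
$$w_\ell\notin\operatorname{span}(w_1,\dots,w_{\ell-1}).$$
This is possible. Otherwise the second components of more than $(\frac12+\varepsilon)t$ colors of one palette would lie in a coset of a proper subspace, contrary to (C2). Thus $w_1,\dots,w_D$ is a basis of $\Gamma$. Do this for every class.

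Now color the ordinary vertices in order. When we reach $v$, put $i=I_v$. The set $S_v\cap S^i$ has at least $\mu_{v,i}+4\varepsilon t$ colors, and fewer than $\mu_{v,i}+3\varepsilon t$ of them are used on $N^-(v)$. If $v$ has a special $J$-neighbor, we also exclude that neighbor's color or its two candidates. Since $\varepsilon t>2$, a color remains for $v$.

Every choice of candidates at the switches now gives a proper coloring of $J$. In each class the candidate differences form a basis of $\{0\}\times\Gamma$, so some choice gives $x(C)=\sigma_C$. ∎

## 5. The induction

**Proposition 9.** Let $r=(\frac12-4\varepsilon)k$ and $R=2^h$. Every $(r,R)$-bounded hypergraph $(V,\mathcal F)$ has a coloring $x:V\to S$ with $x(F)\ne0$ for all $F\in\mathcal F$.

*Proof.* For every $A\subseteq V$, the hypergraph of nonempty traces on $A$ is again $(r,R)$-bounded. Condition 1 is immediate, and for condition 2 we represent each trace by one edge.

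We use induction on $n=|V|$. We may assume that $\mathcal F\ne\emptyset$. By condition 1, $|\mathcal F|\le rn\le kn$.

**Step 1: grouping the vertices.** Put $b=s^{34}$ and $\delta=33R^2kb$. For $v\in V$, let $\mathcal F_v=\{F\in\mathcal F:v\in F\}$. Choose a maximal family
$$\mathcal P\subseteq\{\emptyset\}\cup\{\mathcal F_v:v\in V\}$$
that contains $\emptyset$ and whose members pairwise differ in more than $\delta$ elements. By condition 2 and Lemma 4, $|\mathcal P|-1\le n/b$.

By maximality, we can assign each vertex $v$ to some $X\in\mathcal P$ with $|\mathcal F_v\triangle X|\le\delta$. Let $V_0$ be the set of vertices assigned to $\emptyset$. For each other $X$, divide its vertices into nonempty *groups* of size at most $b$, at most one of which has size less than $b$. There are at most $2n/b$ groups in total.

An edge *splits* a set if it contains some but not all of its elements. An edge that splits a group assigned to $X$ belongs to $\mathcal F_v\triangle X$ for some $v$ in that group. So each group is split by at most $b\delta$ edges. Each vertex of $V_0$ lies in at most $\delta$ edges. For large $s$,
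$$\delta\le b\delta=33\cdot4^hs^{81}\le8^h. \tag{5}$$

**Step 2: choosing $L$.** For $U\subseteq V$ and $F\in\mathcal F$, define
$$d_F(U)=|F\cap U\cap V_0|+\sum_{\text{groups }B}\min\bigl\{|U\cap B\cap F|,\ |(U\cap B)\setminus F|\bigr\}.$$
Let $\nu(U)$ be the number of groups that meet $U$. Put $\psi(0)=0$, and $\psi(j)=1+\varepsilon\min\{j,h\}/h$ for $j\ge1$. Define
$$\Phi(U)=\sum_{F\in\mathcal F}\psi\bigl(d_F(U)\bigr)+ks^{32}\,\nu(U).$$
Each term is nondecreasing in $U$, and $\Phi(\emptyset)=0$. Moreover,
$$\Phi(V)\le(1+\varepsilon)(\tfrac12-4\varepsilon)kn+2\varepsilon^2kn\le\rho n.$$

Let $L$ be an inclusion-minimal nonempty set with $\Phi(L)\le\rho|L|$. Every proper subset $U$ of $L$ has $\Phi(U)\ge\rho|U|$. Therefore
$$\Phi(L)-\Phi(L\setminus X)\le\rho|X|\qquad\text{for all }X\subseteq L. \tag{6}$$

The *classes* are the nonempty intersections of groups with $L$. Taking $X$ to be a class $C$ in (6) gives $ks^{32}\le\rho|C|$. So $|C|\ge s^{32}$.

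For $F\in\mathcal F$, let $\mathcal C_F$ be the set of classes $C$ with $|F\cap C|>|C|/2$, and put
$$E_F=(F\cap L)\ \triangle\bigcup_{C\in\mathcal C_F}C.$$
Within each class $C$, the set $E_F$ is a smallest one of $C\cap F$ and $C\setminus F$. Hence $|E_F|=d_F(L)$. We check that the nonempty sets $E_F$, indexed by $F$, have properties (a)–(d) of Proposition 8.

- **(a)** This holds by construction.
- **(b)** If $\emptyset\ne E_F\subseteq X$, then $d_F(L\setminus X)=0$. So $F$ contributes at least $1$ to the left side of (6), and there are at most $\rho|X|$ such edges.
- **(c)** If $v\in E_F$ and $|E_F|\le h$, then $d_F(L-v)=d_F(L)-1$. So $F$ contributes at least $\varepsilon/h$ to the left side of (6) for $X=\{v\}$. There are at most $\rho h/\varepsilon\le hks$ such edges.
- **(d)** If $E_F$ meets a class, then $F$ splits the group containing that class. If $E_F$ contains a vertex of $V_0$, then so does $F$. Now apply (5).

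**Step 3: coloring.** Choose a representative $u_C$ of each class $C$, and put
$$V'=(V\setminus L)\cup\{u_C:C\text{ a class}\}.$$
Since $L$ is nonempty and every class has at least two vertices, $|V'|<n$. By induction there is $x':V'\to S$ such that $x'(F\cap V')\ne0$ whenever $F\in\mathcal F$ meets $V'$. Put
$$\sigma_C=x'(u_C),\qquad \gamma_F=x'(F\setminus L)+\sum_{C\in\mathcal C_F}\sigma_C.$$

Apply Proposition 8 to these class sums and to the constraints $(E_F,\gamma_F)$ with $E_F\ne\emptyset$. Extend the resulting coloring $x$ of $L$ by setting $x=x'$ on $V\setminus L$. Then every edge satisfies
$$x(F)=\gamma_F+x(E_F).$$
If $E_F\ne\emptyset$, this is nonzero because the constraint is satisfied.

If $E_F=\emptyset$, then $F\cap L$ is the union of the classes in $\mathcal C_F$. Hence
$$F\cap V'=(F\setminus L)\cup\{u_C:C\in\mathcal C_F\}.$$
This set is nonempty because $F$ is. Therefore $x(F)=\gamma_F=x'(F\cap V')\ne0$. ∎

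## 6. Proofs of the theorems

**Proof of Theorem 3.** Given $r$ and $R$, let $s\ge s_0$ be the least integer such that
$$(\tfrac12-4/s)s^{13}\ge r\qquad\text{and}\qquad\lfloor s^{1/4}\rfloor\ge\log_2R.$$
Proposition 9 gives a coloring with at most $s^{13}$ colors in which every edge has nonzero sum. An edge containing every color an even number of times would have sum zero, so the coloring is odd.

If $s=s_0$, then $s^{13}=O(1)$. Otherwise $s-1$ violates one of the two inequalities. If it violates the first, then $s=O(r^{1/13})$ and
$$s^{13}\le2r+O(s^{12})=2r+O(r^{12/13}).$$
If it violates the second, then $s=O((\log R)^4)$ and $s^{13}=O((\log R)^{52})$. ∎

**Proof of Theorem 1.** The upper bound is Theorem 3 with $R=r$.

For the lower bound we use the standard example of a subdivided clique. Let $G$ be obtained from $K_n$, with $n=2r-1$, by subdividing each edge once. Each subdivision vertex forces its two neighbors to receive different colors. So $\chi_{\rm io}(G)\ge n$.

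Let $A$ be a nonempty set of $a$ original vertices and $a'$ subdivision vertices. The neighborhoods of the original vertices have at most $2a'$ nonempty traces on $A$. If $a=0$, there are at most $2a'+1\le ra'$ traces in total.

If $1\le a<n$, the number of other traces, including the empty one, is at most $1+a(a+1)/2$. This is at most $ra$, because $a(a+1)/2$ is an integer less than $ra$. If $a=n$, the number of other traces is at most $1+\binom n2\le ra$. Hence $\eta_G(m)\le rm$ for all $m\ge 1$. ∎

**Proof of Theorem 2.** As noted in [1], the product of a proper coloring and an improper odd coloring is a proper odd coloring. So the upper bound follows from Theorem 1.

For the lower bound, put $n=2r-7$. Start with the complete $c$-partite graph with parts of size $n$. For each pair of vertices in the same part, add a new vertex adjacent to exactly that pair. The resulting graph $G$ has chromatic number $c$, since each new vertex can take the color of another part. In a proper odd coloring, all $cn$ original vertices receive different colors.

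Let $A$ consist of $a$ original vertices and $a'$ new vertices, with $m=a+a'\ge1$. We count the traces of neighborhoods on $A$.

- The new vertices give at most $1+a+a(n-1)/2$ traces.
- At most $2a'$ original vertices have a neighbor among the new vertices in $A$.
- The trace of any other original vertex depends only on its part, and all parts disjoint from $A$ give the same trace. These vertices give at most $a+1$ traces.

The total is at most $(r-2)a+2a'+2\le rm$. ∎

## 7. Without the dual hypothesis

The proof in [1] uses both conditions 1 and 2. For boundedness alone, condition 1 is enough. This follows from the argument of Jaeger's 8-flow theorem [16].

**Proposition 10.** A hypergraph satisfying condition 1 for a positive integer $r$ has an odd coloring with at most $2^r$ colors.

*Proof.* Regard the edges as vectors in $\mathbb F_2^V$. If $\mathcal G\subseteq\mathcal F$ has rank $d$, then projection onto some $d$ coordinates is injective on its span. Condition 1 gives $|\mathcal G|\le rd$.

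Edmonds' theorem [15] says that a matroid in which every set has size at most $r$ times its rank can be partitioned into $r$ independent sets. Take such a partition $\mathcal F_1,\dots,\mathcal F_r$. By independence, there are maps $x_i:V\to\mathbb F_2$ with $x_i(F)=1$ for all $F\in\mathcal F_i$. The coloring $(x_1,\dots,x_r)$ has nonzero sum on every edge, so it is odd. ∎

Two questions remain open. Is $f(r)=2r+O(1)$? And does condition 1 alone imply that $O(r)$ colors suffice? Every hypergraph on $n\ge 2$ vertices satisfies condition 2 with $R=n$, so Theorem 3 answers the second question up to an additive term polylogarithmic in $n$.
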